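# A short martingale proof of the central limit theorems for the three-dimensional stochastic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebina proved a Wasserstein central limit theorem and a functional central limit theorem for spatial averages of the nonlinear stochastic wave equation on $\mathbb R^3$, with integrable or Riesz noise covariance. We derive both from one coupling. Up to a boundary term, the spatial average is the time integral of a martingale. The quadratic variation of this martingale is asymptotically deterministic, so a time change couples the average to a Gaussian process. The proof uses only second moments of the solution. It needs no Malliavin calculus, Stein's method or tightness argument.

## 1. The result

Fix $T>0$. Let $\gamma\ge0$ be an even function on $\mathbb R^3$, not almost everywhere zero. Assume that $\gamma(x)dx$ is a nonnegative definite tempered measure whose spectral measure $\mu$ satisfies Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. Write
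$$(f,f')_\gamma=\iint f(x)f'(y)\gamma(x-y)\,dx\,dy .$$
Let $W(h)$, $h\in C_c^\infty([0,T]\times\mathbb R^3)$, be the centered Gaussian noise with $\mathbb E[W(h)W(h')]=\int_0^T(h(s),h'(s))_\gamma\,ds$.

Let $\sigma$ be Lipschitz with $\sigma(1)\ne0$. Let $u$ be the mild solution of $(\partial_t^2-\Delta)u=\sigma(u)\dot W$ with $u(0,\cdot)=1$ and $\partial_tu(0,\cdot)=0$:
$$u(t,x)=1+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u(s,y))\,W(ds,dy).\tag{1}$$
Here $G_r$ is the uniform measure of total mass $r$ on the sphere $\{|x|=r\}$. With $B_R=\{|x|\le R\}$, put
$$F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad \sigma_R^2(t)=\operatorname{Var}F_R(t),\qquad g(R)=\int_{B_R}\gamma(x)\,dx .$$
Let $\mathcal W_2$ be the quadratic Wasserstein distance, that is, the infimum of $\|X-Y\|_2$ over couplings of two laws. It dominates the Wasserstein distance $d_{\mathrm W}$ defined by 1-Lipschitz test functions.

**Theorem.**

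**(a)** *Suppose that*
$$\lim_{R\to\infty}R^{-3}g(R)=0.\tag{E}$$
*Then for every $t\in(0,T]$ we have $\sigma_R(t)>0$ for all $R>0$, and*
$$\lim_{R\to\infty}\mathcal W_2\big(F_R(t)/\sigma_R(t),\,\mathcal N(0,1)\big)=0 .$$

**(b)** *If $\gamma\in L^1(\mathbb R^3)$, then $R^{-3/2}F_R$ converges in law in $C([0,T])$ to the centered Gaussian process with covariance*
$$|B_1|\int_{\mathbb R^3}\operatorname{Cov}(u(t,x),u(t',0))\,dx .$$

**(c)** *If $\gamma(x)=|x|^{-\beta}$ with $0<\beta<2$, then $R^{\beta/2-3}F_R$ converges in law in $C([0,T])$ to the centered Gaussian process with covariance*
$$\tau_\beta\int_0^{t\wedge t'}(t-s)(t'-s)\,\eta(s)^2\,ds,$$
*where $\tau_\beta=\iint_{B_1^2}|x-y|^{-\beta}dx\,dy$ and $\eta(s)=\mathbb E\,\sigma(u(s,0))$.*

The covariances in (b) and (c) satisfy (E), since $g(R)$ is respectively bounded and proportional to $R^{3-\beta}$.

### Previous results

Huang, Nualart and Viitasaari [10] introduced the Malliavin–Stein approach to spatial averages of SPDEs. For the wave equation in dimensions one and two it gives rates in total variation [2, 7, 16], recently also with a drift [1]. In dimension three, Nualart and Zheng [15] proved spatial ergodicity under (E), which is equivalent to $\mu(\{0\})=0$.

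The three-dimensional limit theorems are due to Ebina [8, Theorems 1.3 and 1.5]. Assuming also $\sigma\in C^1$, he proved (b) and (c). He proved (a) for $d_{\mathrm W}$ when $\gamma$ is a Riesz kernel, or is integrable and strictly positive. His proof constructs mollified Picard iterates and bounds their Malliavin derivatives pointwise. It then applies Poincaré and Malliavin–Stein inequalities to each iterate, removes the approximation uniformly in $R$, and proves tightness. In [9] he extends this scheme to all dimensions for Riesz kernels.

I know of no other proof in dimension three. Li and Milesis [12] avoid Malliavin calculus for the one-dimensional wave equation with white noise. They use finite-range dependence, which is not available for Ebina's covariances.

### What is new

The main contribution is the proof, which replaces all the steps just listed by two short lemmas and a time change. It treats both kinds of covariance at once, and they are distinguished only when the limiting covariance is computed. The same proof removes the assumption $\sigma\in C^1$, replaces $d_{\mathrm W}$ by $\mathcal W_2$, and gives (a) under the ergodicity condition (E) alone. Like [8], it gives no rate of convergence.

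The tools are classical. Averaging a quadratic variation is a standard route to Gaussian limits; see [14] for its use with the stochastic heat equation. Lemma 2 adapts the usual proof of ergodicity for Gaussian systems, a subject that goes back to Maruyama [13]; see also [4] for SPDEs. A covering argument similar to (4) below appears in [3, Section 5].

## 2. Background

Write $Z(s,x)=\sigma(u(s,x))$ and $\theta_zh(s,y)=h(s,y-z)$. We use four standard facts. The first three belong to the construction of the solution.

**(F1) Walsh integrals** [17, Chapter 2], [6]. Suppose $X$ is predictable and $\mathbb E\int_0^T(|X(s)|,|X(s)|)_\gamma\,ds<\infty$. Then $\int_0^t\!\int X\,dW$ is a continuous square-integrable martingale with quadratic variation $\int_0^t(X(s),X(s))_\gamma\,ds$. If $X$ depends measurably on a parameter in a finite measure space, and the above expectation is bounded in the parameter, then the parameter integral and the stochastic integral commute (stochastic Fubini).

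**(F2) The solution** [5, Theorem 13 and Lemma 18, applied to $u-1$]. The field $u$ is predictable for the filtration of $W$, continuous in $L^2$, and bounded in $L^2$. It is stationary jointly with the noise: the law of $(u(t,x+z),W(\theta_zh))_{t,x,h}$ does not depend on $z$. This is Dalang's property (S), and it expresses that the construction of $u$ commutes with translations.

We may therefore set
$$K=\sup_{s,x}\mathbb E Z(s,x)^2<\infty,\qquad c_s(x-y)=\mathbb E[Z(s,x)Z(s,y)].$$

**(F3) The meaning of (1)** [5, Theorem 2 and its proof]. Let $\rho_\varepsilon$ be an even, smooth, compactly supported mollifier. The integral in (1) is the $L^2$ limit of the Walsh integrals with $G_{t-s}*\rho_\varepsilon$ in place of $G_{t-s}$. By stationarity, the $L^2$ error does not depend on $x$.

**(F4) Dambis–Dubins–Schwarz** [11, Section 3.4.B]. Let $M$ be a continuous martingale with $M(0)=0$ and quadratic variation $[M]_\infty=\infty$. Then $M(t)=b([M]_t)$, where $b$ is a Brownian motion in a filtration for which every $[M]_t$ is a stopping time.

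We record three elementary consequences. First, for deterministic $f$, (F1) gives
$$\Big\|\int_0^t\!\!\int fZ\,dW\Big\|_2^2\le K\int_0^t(|f(s)|,|f(s)|)_\gamma\,ds.\tag{2}$$

Second, for bounded Borel $f$ on $\mathbb R^3$ with bounded support,
$$\int f(x)(u(t,x)-1)\,dx=\int_0^t\!\!\int(G_{t-s}*f)(y)\,Z(s,y)\,W(ds,dy).\tag{3}$$
To see this, apply stochastic Fubini to the mollified integrals in (F3) and let $\varepsilon\to0$. The left sides converge by (F3). The right sides converge by (2) and dominated convergence, because $G_{t-s}*f*\rho_\varepsilon\to G_{t-s}*f$ boundedly and almost everywhere, with supports in a fixed ball.

Third, define the normalization $a_R^2=(\mathbf 1_{B_R},\mathbf 1_{B_R})_\gamma$. Cover $B_{4R}$ by $N$ translates of $B_R$, where $N$ is an absolute constant. The Cauchy–Schwarz inequality for the translation-invariant covariance form $(\cdot,\cdot)_\gamma$ gives
$$|B_R|\,g(3R)\le(\mathbf 1_{B_R},\mathbf 1_{B_{4R}})_\gamma\le Na_R^2.\tag{4}$$
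If $g(r)=0$ for some $r>0$, then $a_{r/2}=0$, so $g(3r/2)=0$ by (4). Iterating would give $\gamma=0$ almost everywhere. Hence $g(R)>0$ and $a_R>0$ for all $R>0$.

## 3. The Gaussian coupling

Assume (E). Constants $C$ do not depend on $R$. Consider the martingale
$$M_R(t)=\frac1{a_R}\int_0^t\!\!\int_{B_R}Z(s,y)\,W(ds,dy).$$

### Step 1. The spatial average is almost the integral of $M_R$

**Lemma 1.** *For $R\ge2T$, the process $F_R$ has a continuous version, and*
$$\Big\|\sup_{t\le T}\Big|\frac{F_R(t)}{a_R}-\int_0^tM_R(r)\,dr\Big|\Big\|_2\le CR^{-1/2}.$$

*Proof.* Let $\varphi_r=G_r*\mathbf 1_{B_R}$ and $\ell=|y|>0$. In spherical coordinates, with the substitution $\lambda^2=\ell^2+r^2-2\ell rv$,
$$\varphi_r(y)=\frac r2\int_{-1}^1\mathbf 1_{\{\ell^2+r^2-2\ell rv\le R^2\}}\,dv=\frac1{2\ell}\int_{|\ell-r|}^{\ell+r}\lambda\,\mathbf 1_{\{\lambda\le R\}}\,d\lambda .$$
Hence $\varphi_t=\int_0^t\psi_r\,dr$, where
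$$\psi_r(y)=\frac{(\ell+r)\mathbf 1_{\{\ell+r\le R\}}+(\ell-r)\mathbf 1_{\{|\ell-r|\le R\}}}{2\ell}.$$
Let $r\le T\le R/2$. Then $\psi_r(y)=1$ for $\ell\le R-r$, and $\psi_r(y)=0$ for $\ell>R+r$. In between we have $\ell>r$, so $\psi_r(y)=(\ell-r)/(2\ell)\in[0,\frac12]$. Therefore
$$|\psi_r-\mathbf 1_{B_R}|\le\mathbf 1_S,\qquad S=B_{R+T}\setminus B_{R-T}.$$

By (3) and stochastic Fubini,
$$F_R(t)=\int_0^tV_R(r)\,dr,\qquad V_R(r)=\int_0^r\!\!\int\psi_{r-s}(y)Z(s,y)\,W(ds,dy).$$
This gives the continuous version. The shell $S$ has diameter at most $3R$, so (2) and (4) give
$$\Big\|\frac{V_R(r)}{a_R}-M_R(r)\Big\|_2^2\le\frac{KT\,(\mathbf 1_S,\mathbf 1_S)_\gamma}{a_R^2}\le\frac{KT\,|S|\,g(3R)}{a_R^2}\le KTN\frac{|S|}{|B_R|}\le\frac CR .$$
The supremum in the lemma is at most $\int_0^T|V_R(r)/a_R-M_R(r)|\,dr$. Minkowski's inequality finishes the proof. ∎

### Step 2. The quadratic variation is almost deterministic

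Define the probability measure
$$\nu_R(dx,dy)=a_R^{-2}\,\mathbf 1_{B_R}(x)\mathbf 1_{B_R}(y)\gamma(x-y)\,dx\,dy .$$
Both of its marginals are supported in $B_R$. By (4), they have density at most $g(2R)/a_R^2\le N/|B_R|$.

By (F1), $[M_R]_t=\int_0^tQ_R(s)\,ds$, where
$$Q_R(s)=\int Z(s,x)Z(s,y)\,d\nu_R\ge0 .$$
Put
$$q_R(s)=\mathbb EQ_R(s)=\int c_s(x-y)\,d\nu_R\in[0,K].$$

**Lemma 2.** *Fix $s\in[0,T]$.*

(i) *$\mathbb E|Q_R(s)-q_R(s)|\to0$ as $R\to\infty$.*

(ii) *If $\gamma(z)\to0$ as $|z|\to\infty$, then $c_s(z)\to\eta(s)^2$ as $|z|\to\infty$.*

*Proof.* We first reduce to exponentials of the noise. The variables $e^{iW(h)}$ span a dense subspace of the complex $L^2$ space of the $\sigma$-field generated by $W$. Indeed, by uniqueness of Fourier transforms, a variable orthogonal to all of them has zero conditional expectation given any finite family $W(h_1),\dots,W(h_n)$, and so it vanishes.

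Given $\varepsilon>0$, we can therefore choose a finite sum
$$P(x)=\sum_j\alpha_j\,e^{iW(\theta_xh_j)}$$
with $\|Z(s,0)-P(0)\|_2\le\varepsilon$. The field $P$ is continuous in $L^2$, and we take a measurable version. By joint stationarity (F2), $\|Z(s,x)-P(x)\|_2\le\varepsilon$ for every $x$. Hence
$$\sup_{x,y}\mathbb E|Z(s,x)Z(s,y)-P(x)P(y)|\le\varepsilon(2\sqrt K+\varepsilon).$$
Since $\nu_R$ is a probability measure and $\varepsilon$ is arbitrary, it suffices to prove both assertions with $P$ in place of $Z(s,\cdot)$.

For real, centered, jointly Gaussian $U$ and $V$,
$$|\operatorname{Cov}(e^{iU},e^{iV})|=\big|e^{-\mathbb E(U-V)^2/2}-e^{-(\mathbb EU^2+\mathbb EV^2)/2}\big|\le|\mathbb E[UV]|,\tag{5}$$
because $v\mapsto e^{-v}$ is 1-Lipschitz on $[0,\infty)$. Choose $L$ so that all the $h_j$ are supported in $[0,T]\times B_{L/2}$. Since they are bounded,
$$|\mathbb E[W(\theta_xh_j)W(\theta_yh_k)]|\le\Gamma(x-y),\qquad\Gamma(z):=C\int_{B_L}\gamma(z+w)\,dw.\tag{6}$$
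If $\gamma$ tends to zero at infinity, so does $\Gamma$. Then (5) and (6) give $\mathbb E[P(z)P(0)]\to(\mathbb EP(0))^2$, which proves (ii).

For (i), note that $\int P(x)P(y)\,d\nu_R$ is a fixed finite linear combination of variables
$$I_R=\int e^{iU_{x,y}}\,d\nu_R,\qquad U_{x,y}=W(\theta_xh_j)+W(\theta_yh_k).$$
By (5) and (6),
$$|\operatorname{Cov}(e^{iU_{x,y}},e^{iU_{x',y'}})|\le\Gamma(x-x')+\Gamma(x-y')+\Gamma(y-x')+\Gamma(y-y').$$
Integrate against $\nu_R(dx,dy)\,\nu_R(dx',dy')$. Each term involves only one marginal of each factor, so
$$\mathbb E|I_R-\mathbb EI_R|^2\le\frac{4N^2}{|B_R|^2}\iint_{B_R^2}\Gamma(x-x')\,dx\,dx'\le C\,\frac{g(2R+L)}{R^3}.$$
This tends to zero by (E). ∎

### Step 3. Time change

On an enlarged probability space, continue $M_R$ after time $T$ by an independent Brownian motion. By (F4), $M_R(r)=b_R([M_R]_r)$ for a Brownian motion $b_R$. Replace the random clock by its mean:
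$$A_R(r)=\int_0^rq_R(s)\,ds,\qquad Y_R(t)=\int_0^tb_R(A_R(r))\,dr .$$
Since $A_R$ is deterministic, $Y_R$ is a centered Gaussian process, with
$$\mathbb E[Y_R(t)Y_R(t')]=\int_0^t\!\!\int_0^{t'}A_R(r\wedge r')\,dr'dr=\int_0^{t\wedge t'}(t-s)(t'-s)\,q_R(s)\,ds.\tag{7}$$

For $r\le T$, the variable $[M_R]_r$ is an integrable stopping time. Itô's isometry for the integrand $\mathbf 1_{[0,[M_R]_r]}-\mathbf 1_{[0,A_R(r)]}$ gives
$$\mathbb E|M_R(r)-b_R(A_R(r))|^2=\mathbb E\big|[M_R]_r-A_R(r)\big|\le\delta_R:=\int_0^T\mathbb E|Q_R(s)-q_R(s)|\,ds .$$
The last integrand is at most $2K$, so $\delta_R\to0$ by Lemma 2(i) and dominated convergence. With Lemma 1 we obtain the coupling estimate
$$\Big\|\sup_{t\le T}\Big|\frac{F_R(t)}{a_R}-Y_R(t)\Big|\Big\|_2\le CR^{-1/2}+T\delta_R^{1/2}\longrightarrow0.\tag{8}$$

## 4. Proof of the theorem

### Part (a)

Fix $t\in(0,T]$ and put $m=\sigma(1)^2/2>0$. By (F2),
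$$\sup_z|c_s(z)-\sigma(1)^2|\le2\sqrt K\,\|Z(s,0)-\sigma(1)\|_2\to0\qquad(s\downarrow0).$$
Choose $\kappa\in(0,t)$ such that $c_s(z)\ge m$ for all $s\le\kappa$ and all $z$.

Let $R>0$ be arbitrary and $\varphi_r=G_r*\mathbf 1_{B_R}$. Quadratic variation is nondecreasing, so (3) and (F1) give
$$\sigma_R^2(t)\ge m\int_0^\kappa(\varphi_{t-s},\varphi_{t-s})_\gamma\,ds=m\int_0^\kappa\!\!\int(\varphi_{t-s}*\varphi_{t-s})(z)\,\gamma(z)\,dz\,ds .$$
For $r>0$, the function $\varphi_r$ is an even, nonnegative, nonzero element of $L^2(\mathbb R^3)$. Thus $\varphi_r*\varphi_r$ is nonnegative, continuous, and positive at the origin. We showed after (4) that $\gamma$ has positive integral over every ball centered at the origin. Hence $\sigma_R(t)>0$.

Next, $q_R\ge m$ on $[0,\kappa]$. By (7), $\|Y_R(t)\|_2^2\ge m\kappa(t-\kappa)^2$ for every $R$. Any two nonzero vectors in a normed space satisfy
$$\Big\|\frac X{\|X\|}-\frac Y{\|Y\|}\Big\|\le\frac{2\|X-Y\|}{\|Y\|}.$$
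Since $F_R(t)$ is centered, (8) now yields
$$\Big\|\frac{F_R(t)}{\sigma_R(t)}-\frac{Y_R(t)}{\|Y_R(t)\|_2}\Big\|_2\le\frac{2\,\|F_R(t)/a_R-Y_R(t)\|_2}{\sqrt{m\kappa}\,(t-\kappa)}\longrightarrow0 .$$
The variable $Y_R(t)/\|Y_R(t)\|_2$ is standard normal, which proves (a).

### Parts (b) and (c)

Suppose that $n_R>0$, that $\lambda_R=a_R^2/n_R^2$ is bounded, and that $\lambda_Rq_R(s)\to q(s)$ for every $s$. Fix one Brownian motion $b$. By Brownian scaling, $(a_R/n_R)Y_R$ has the same law as
$$t\mapsto\int_0^tb(\lambda_RA_R(r))\,dr .$$
By dominated convergence and continuity of $b$, these processes converge uniformly on $[0,T]$, almost surely, to $t\mapsto\int_0^tb\big(\int_0^rq(s)\,ds\big)dr$. By (8), $F_R/n_R$ therefore converges in law in $C([0,T])$ to a centered Gaussian process with covariance
$$\int_0^{t\wedge t'}(t-s)(t'-s)\,q(s)\,ds.\tag{9}$$
It remains to compute $q$ in the two cases.

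**The Riesz kernel.** Take $n_R^2=R^{6-\beta}$. Scaling gives $\lambda_R=\tau_\beta$ and
$$\lambda_Rq_R(s)=\iint_{B_1^2}c_s(R(x-y))\,|x-y|^{-\beta}\,dx\,dy\longrightarrow\tau_\beta\,\eta(s)^2,$$
by Lemma 2(ii) and dominated convergence. This proves (c).

**Integrable $\gamma$.** Take $n_R^2=R^3$. Then $\lambda_R\le|B_1|\,\|\gamma\|_{L^1}$, and dominated convergence gives
$$\lambda_Rq_R(s)=\int\frac{|B_R\cap(B_R+z)|}{R^3}\,\gamma(z)c_s(z)\,dz\longrightarrow q(s)=|B_1|\int\gamma(z)c_s(z)\,dz .$$
To put (9) in the stated form, define
$$D=\int_0^{t\wedge t'}G_{t-s}*G_{t'-s}*(\gamma c_s)\,ds .$$
This function is integrable, because $|\gamma c_s|\le K\gamma$. For $f,f'\in C_c^\infty(\mathbb R^3)$, formula (3), the polarized isometry from (F1), and the evenness of $G_r$ give
$$\iint f(x)f'(y)\operatorname{Cov}(u(t,x),u(t',y))\,dx\,dy=\iint f(x)f'(y)\,D(x-y)\,dx\,dy .$$
By stationarity, $\operatorname{Cov}(u(t,z),u(t',0))=D(z)$ for almost every $z$. Since $G_r$ has total mass $r$,
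$$|B_1|\int\operatorname{Cov}(u(t,z),u(t',0))\,dz=\int_0^{t\wedge t'}(t-s)(t'-s)\,q(s)\,ds .$$
This is (9), and (b) follows. ∎
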